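\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ilog}{ilog}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Boundary regularity by plumbing collars]
{Boundary regularity of fiber and Weil--Petersson metrics by plumbing
hyperbolic collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

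\begin{abstract}
Melrose and Zhu proved that the hyperbolic metrics on the fibers of the
universal curve, and the Weil--Petersson metric on $\cM_{g,n}$, are log-smooth
on real resolutions of the Knudsen--Deligne--Mumford compactification. A short
proof is given here in which no differential equation is solved. Hyperbolic
surfaces are plumbed with the squared lengths of the short geodesics and the
plumbing parameters treated as independent variables. The relation between the
two is restored at the end by the finite-dimensional implicit function theorem.
The proof also shows that the logarithmic terms allowed in the expansions are
absent, and that the expansions converge up to exponentially small errors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For $2g-2+n>0$ let $\overline{\cC}_{g,n}\to\overline{\cM}_{g,n}$ be the
universal curve over the compactified moduli space. Once its nodes and marked
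points are deleted, each fiber has exactly one complete conformal metric $g_H$
of curvature $-1$. Near a boundary divisor $\{t_j=0\}$ these metrics vary on the
scale of $s_j$ rather than $t_j$, where
\begin{equation}\label{polar}
t_j=\exp(-s_j^{-1}+i\theta_j).
\end{equation}
Masur \cite{Masur} gave bounds, and the first terms of an expansion were found
by Wolpert \cite{W90} and by Obitsu and Wolpert \cite{OW}.

Melrose and Zhu introduced the \emph{metric resolution}
$\widehat{\cC}_{g,n}\to\widehat{\cM}_{g,n}$, a map of orbifolds with corners
with $(s_j,\theta_j)$ among the coordinates on the base, and a rescaled vertical
tangent bundle $\widehat L$. Both are recalled in \S\ref{sec:res}. They proved
that $g_H$ is \emph{log-smooth} on $\widehat L$: at a boundary hypersurface
$\{\rho=0\}$ it has an expansion in the terms $\rho^l(\log\rho)^m$, $m\le l$.
One node is treated in \cite{MZ1} and the general case in \cite{MZ2}. Their
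method is to correct a grafted metric by solving the curvature equation. This
requires uniform resolvent estimates, two model operators, and formal series
built by induction on the codimension of the corner.

We give a different proof, which has a stronger conclusion. Call a function on
the resolution \emph{regular} if it is locally a real-analytic function of the
holomorphic coordinates, such as $t_j$, and the radial coordinates, such as
$s_j$, regarded as independent variables (Definition~\ref{def:reg}). A regular
function is smooth up to the boundary, so it is log-smooth with no logarithms.

\begin{theorem}\label{thm:fiber}
The hyperbolic fiber metrics extend to a smooth, positive definite Hermitian
metric on $\widehat L$ over $\widehat{\cC}_{g,n}$. It is invariant to infinite
order under the circle actions at each boundary hypersurface, and its
coefficient in the local frames \eqref{frames} is regular.
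\end{theorem}

To describe the Weil--Petersson metric near an intersection of $k$ divisors,
complete $t_1,\dots,t_k$ to holomorphic coordinates $(t,\tau)$ and set
\begin{equation}\label{coframe}
\nu_j=\frac{dt_j}{t_j}=\frac{ds_j}{s_j^2}+i\,d\theta_j\quad(j\le k),\qquad
\nu_l=d\tau_l\quad(l>k).
\end{equation}
We use the normalization of \cite{MZ2}, in which $\nu_j$ corresponds to a
quadratic differential with leading part $(dz/z)^2$. This metric is $\pi^{-2}$
times that of \cite{W10}. Throughout, $O(f)$ denotes $f$ times a function, or
form, which is smooth on the resolution.

\begin{theorem}\label{thm:WP}
Near a corner of codimension $k$ in $\widehat{\cM}_{g,n}$,
\begin{equation}\label{WPform}
g_{\WP}=\pi\sum_{j=1}^k s_j\Big(\frac{ds_j^2}{s_j^2}+s_j^2d\theta_j^2\Big)
+g'_{\WP},\qquad g'_{\WP}=\sum_{a,b} g'_{a\bar b}\,\nu_a\overline{\nu_b}.
\end{equation}
The Hermitian tensor $g'_{\WP}$ is smooth up to the boundary, is
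$\theta_j$-invariant to infinite order at $s_j=0$, and restricts on the corner
to the lift of the Weil--Petersson metric of the intersection of the divisors.
Its coefficients are regular, and for distinct $i,j\le k$ and $l>k$,
\begin{equation}\label{orders}
g'_{j\bar\jmath}=O(s_j^4),\qquad g'_{i\bar\jmath}=O(s_i^3s_j^3),\qquad
g'_{j\bar l}=O(s_j^3).
\end{equation}
Moreover
\begin{equation}\label{conn}
g_{\WP}(\pa_{\theta_j},\cdot)=\pi s_j^3\alpha_j+O(s_j^4),
\end{equation}
where $\alpha_j$ is a smooth extension of the connection form of the natural
Hermitian metric on the normal bundle of $\{t_j=0\}$.
\end{theorem}

The model in \eqref{WPform} is Yamada's \cite{Yamada}. The log-smooth version of
Theorem~\ref{thm:WP} is the second main result of \cite{MZ2}; see also Mazzeo
and Swoboda \cite{MS}. One clause there needs care. It reads
$g'_{\WP}(\pa_{\theta_j},\cdot)=O(s_j^4)$, which is \eqref{conn} with
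$d\theta_j$ in place of $\alpha_j$. For the mixed entries this cannot hold for
all defining functions: replacing $t_j$ by $e^{\tau_l}t_j$ leaves
$\pa_{\theta_j}$ unchanged and adds $d\Im\tau_l$ to $d\theta_j$. We therefore
prove the fourth order bound in the invariant form \eqref{conn}. The
off-diagonal orders in \eqref{orders} are the ones used in the curvature
computation of \cite{MZ2}.

\begin{corollary}\label{cor:length}
The length of the $j$th short geodesic is $\ell_j=2\pi^2s_j(1+s_je_j)$ with
$e_j$ regular. The Fenchel--Nielsen lengths and twist angles are smooth
coordinates on $\widehat{\cM}_{g,n}$ near the corner.
\end{corollary}

Analyticity of the length in $s_j$ was asserted by Wolf and Wolpert \cite{WW}.
A gap in that argument is reported in \cite{MZ2}, which leaves open whether
logarithms occur. Corollary~\ref{cor:length} shows that they do not, and gives
analyticity up to an error of size $|t|$.

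The idea is to construct the hyperbolic surface first and locate it in the
moduli space afterwards. A collar about a geodesic of length $2\pi\lambda$ is
part of the annulus $ZW=T$ with $|T|=e^{-\pi/\lambda}$. The rest of the surface
depends analytically on $\mu=\lambda^2$, even at $\mu=0$ (\S\ref{sec:hol}). If
$\mu$ and $T$ are allowed to vary independently, plumbing gives an ordinary
holomorphic family of stable curves (\S\ref{sec:plumb}), to which the universal
property of $\overline{\cM}_{g,n}$ applies. The only non-analytic ingredient is
then the equation $|T|=e^{-\pi/\lambda}$, and this becomes analytic when written
in terms of $s$ (\S\ref{sec:smooth}). Any number of nodes is handled at once.

Several parts of this construction are known. At $\mu=0$ our family is Wolpert's
plumbing family in cusp coordinates \cite{W90,W03}. Analytic dependence on the
pinching length, and the comparison of Fenchel--Nielsen with plumbing
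coordinates, are the subject of \cite{Wolf,WW}. Complex lengths and twists
appear in \cite{Tan}, and the passage from holonomy to geometric structure is
the Ehresmann--Thurston argument \cite[Ch.~5]{Th}. Plumbing in collar
coordinates is used in string field theory \cite{Firat,MP}. For $\cM_{0,4}$,
expansions of the length in $1/\log|t|$ and $t$ have been derived from Liouville
field theory \cite{HJP,HMN}. The step added here is to separate $\mu$ from $T$
and apply universality to the enlarged family.

We assume uniformization, the universal property stated in
\S\ref{sec:fam}, and the classical facts about pairs of pants and
Fenchel--Nielsen coordinates stated in \S\ref{sec:hol}. Theorem~\ref{thm:WP}
also uses Wolpert's formula \eqref{Wolpert} on Teichm\"uller space. No result on
the degeneration of hyperbolic metrics is used.

\section{Families of stable curves}\label{sec:fam}

Fix a stable curve $X_0$ of type $(g,n)$ with $k\ge0$ nodes and put $N=3g-3+n$.
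An orbifold chart at $X_0$ is given by a holomorphic family $C\to B$, with
central fiber $X_0$, which has the following two properties \cite{DM,Kn}. For
the analytic category see \cite[Ch.~XI]{ACG} or \cite{RS}.

\begin{enumerate}
\item[(U1)] Let $\cX$ be a proper holomorphic family of marked nodal curves with
one fiber identified with $X_0$. After shrinking the base, the identification
extends to a holomorphic map $\Phi:\cX\to C$ which covers a holomorphic map of
the bases and is an isomorphism of marked curves on each fiber.
\item[(U2)] $B$ has coordinates $(t_1,\dots,t_k,\tau_{k+1},\dots,\tau_N)$
centered at $X_0$. Near the $j$th node $C$ has coordinates $z$, $w$, $t_i$
$(i\ne j)$, $\tau$, with $t_j=zw$. Near any other point of $X_0$ it has
coordinates $(z,t,\tau)$, where $z=0$ is the marked section if the point is
marked. On $\{t=0\}$, $\tau$ is a local holomorphic chart on the product of the
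Teichm\"uller spaces of the punctured components of $X_0$.
\end{enumerate}

Any defining functions $t_j$ can be used, since a unit can be absorbed in $w$.
The curve $X_0$ is arbitrary, so it suffices to prove our statements near the
points lying over the origin of $B$. We shrink neighborhoods without comment and
omit $\Phi^*$ from the notation.

\begin{lemma}\label{lem:unit}
Suppose that near the $j$th node $\cX$ has the form $ZW=T_j$, where $T_j$ is one
of the coordinates on its base. Label the branches so that $W=0$ corresponds to
$w=0$ in $X_0$. Then $z/Z$, $w/W$ and $t_j/T_j$ are holomorphic and non-zero
near the node. The same holds for $z/Z$ at a marked point, if $Z$ is a fiber
coordinate on $\cX$ vanishing on the marked section.
\end{lemma}

\begin{proof}
Nodes are mapped to nodes, so $t_j$ vanishes where $T_j$ does. Hence $Z$ divides
$zw=t_j$ in the ring of germs. Now $Z$ is prime, and it does not divide $w$,
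which is a coordinate on the branch $Z=0$ of $X_0$. So $Z$ divides $z$. The
quotient is non-zero at the node, since $z$ and $Z$ are both coordinates on the
other branch. The same argument applies to $w/W$, and $t_j/T_j$ is the product
of the two quotients. At a marked point $z$ vanishes on $Z=0$, and both are
coordinates on $X_0$.
\end{proof}

\section{The metric resolution}\label{sec:res}

We recall the spaces of \cite{MZ2} in coordinates. Write
$\ilog r=1/\log(1/r)$, and $s_v=\ilog|v|$ for a small complex variable $v$. The
resolved base $\widehat B$ has coordinates $(s_j,\theta_j,\tau)$ as in
\eqref{polar}, with $s_j\ge0$. In the resolved total space $\widehat C$ each
coordinate $v$ which defines a divisor is likewise replaced by $(s_v,\arg v)$.
In addition, at a node the corner $s_z=s_w=0$ is blown up. Thus $(s_z,s_w)$ is
replaced by $R\ge0$ and $\xi\in[0,1]$, where
\begin{equation}\label{blowup}
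s_z=R(1-\xi),\qquad s_w=R\xi,\qquad\text{so that}\qquad s_j=R\xi(1-\xi).
\end{equation}
The circle actions at a boundary hypersurface are the rotations of those
coordinates $v$ which vanish on it. The bundle $\widehat L$ is the logarithmic
vertical tangent bundle with the cusp rescaling. At an ordinary point, a marked
point and a node respectively, it is spanned by
\begin{equation}\label{frames}
\pa_z,\qquad s_z^{-1}z\pa_z,\qquad R^{-1}V,\quad V=z\pa_z-w\pa_w .
\end{equation}

\begin{definition}\label{def:reg}
The \emph{radial variables} are $s_1,\dots,s_k$ on $\widehat B$ and at an
ordinary point of $\widehat C$; these and $s_z$ at a marked point; and $R$,
$\xi$, $s_i$ $(i\neq j)$ at the $j$th node. A function is \emph{regular} if it
is locally obtained by substitution into a real-analytic function of the radial
variables and the real and imaginary parts of the coordinates in (U2).
\end{definition}

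Regular functions are closed under analytic operations, and by \eqref{blowup}
those on $\widehat B$ lift to regular functions on $\widehat C$. Each divisor
coordinate $v=\exp(-s_v^{-1}+i\arg v)$ is smooth on the resolution and vanishes
to infinite order wherever it vanishes. So a regular function $F$ is smooth.
Also $\pa F/\pa\arg v$ is a combination of $v$ and $\bar v$ with regular
coefficients, so $F$ is rotation invariant to infinite order at every boundary
hypersurface.

\begin{lemma}\label{lem:change}
If $Z=ze^f$ with $f$ regular, then $s_Z/s_z$ is regular and positive near $z=0$.
If, at a node, also $W=we^{f'}$ with $f'$ regular, put $\widetilde R=s_Z+s_W$
and $\tilde\xi=s_W/\widetilde R$. Then $\widetilde R/R$ is regular and positive,
and $\tilde\xi$ is regular with values in $[0,1]$.
\end{lemma}

\begin{proof}
The ratios are $a=s_Z/s_z=(1-s_z\Re f)^{-1}$ and $b=s_W/s_w=(1-s_w\Re f')^{-1}$.
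Then $\widetilde R/R=(1-\xi)a+\xi b$ and
$\tilde\xi=\xi b/\big((1-\xi)a+\xi b\big)$.
\end{proof}

In particular regularity does not depend on the choice of holomorphic
coordinates.

\section{Collars and holonomy}\label{sec:hol}

For complex $\mu=\lambda^2$ and $\zeta$, consider the M\"obius transformation
$A_\mu(\zeta)$ and the point $D_\mu(\zeta)\in\bbP^1$ given by
\[
A_\mu(\zeta)=\exp\begin{pmatrix}0&\zeta\\ \mu\zeta/4&0\end{pmatrix},\qquad
D_\mu(\zeta)=A_\mu(\zeta)\cdot0=\frac2\lambda\tanh\frac{\lambda\zeta}2 .
\]
Both are holomorphic in $(\mu,\zeta)\in\bbC^2$. We have $D_0(\zeta)=\zeta$ and
$D_\mu(\zeta+c)=A_\mu(c)D_\mu(\zeta)$. For $\lambda\ge0$, $D_\mu$ maps the strip
$0<\Im\zeta<\pi/\lambda$ biholomorphically onto the upper half-plane $\bbH$. It
pulls back the metric $|du|^2/(\Im u)^2$ to
\begin{equation}\label{model}
\Big(\frac{\lambda}{\sin\lambda x}\Big)^2\Big|\frac{dZ}Z\Big|^2,\qquad
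Z=e^{i\zeta},\quad x=\Im\zeta=\log\frac1{|Z|}.
\end{equation}
For $\lambda>0$ this is a hyperbolic annulus whose core geodesic
$x=\pi/2\lambda$ has length $2\pi\lambda$. For $\lambda=0$ the factor is
$x^{-2}$ and it is a cusp.

Recall that for any $\lambda_1,\lambda_2,\lambda_3\ge0$ there is a unique
hyperbolic pair of pants with boundary lengths $2\pi\lambda_i$, where length
zero means a cusp. Three geodesic \emph{seams} cut it into two congruent
right-angled hexagons, possibly with ideal vertices. When the lengths are
positive, the seam joining the first two boundaries has length $\delta$ given by
\cite[Ch.~2, 3]{Buser}
\begin{equation}\label{hexagon}
\cosh\delta=\frac{\cosh\pi\lambda_3+\cosh\pi\lambda_1\cosh\pi\lambda_2}
{\sinh\pi\lambda_1\sinh\pi\lambda_2}.
\end{equation}

Choose an end of a seam. Near the corresponding boundary or cusp there is a
unique \emph{collar coordinate} $Z$ in which the metric is \eqref{model}, with
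$x\le\pi/2\lambda$, and the seam is $\arg Z=0$. The other seam ending there is
$\arg Z=\pi$. We call $u=D_\mu(\zeta)$, with $\Re\zeta=0$ on the chosen seam,
the \emph{standard chart} at that end. Two boundaries of equal positive length
are glued with \emph{twist angle} $\vartheta$ by the relation
\begin{equation}\label{glue}
ZW=\exp(-\pi/\lambda+i\vartheta)
\end{equation}
between their collar coordinates. The Fenchel--Nielsen twist is then
$\lambda\vartheta$. The lengths and twists of a pants decomposition are
real-analytic coordinates on the Teichm\"uller space of a punctured surface
\cite{Abikoff,W10}.

Standard charts are related by three moves.

\begin{enumerate}
\item[(i)] Passing to the other seam at the same boundary or cusp gives
$u\mapsto A_\mu(\pm\pi)u$.
\item[(ii)] Crossing a glued curve gives
$u\mapsto A_\mu(\vartheta)\big(-4/(\mu u)\big)$. This follows from \eqref{glue}
and $D_\mu(i\pi/\lambda-\zeta)=-4/(\mu D_\mu(\zeta))$.
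\item[(iii)] Passing to the other end of the seam in \eqref{hexagon} gives
$u\mapsto-\kappa/u$, where
\begin{equation}\label{kappa}
\kappa=\frac4{m+\sqrt{m^2-\mu_1\mu_2}},\qquad m=\lambda_1\lambda_2\cosh\delta .
\end{equation}
\end{enumerate}

To check (iii), note that the seam lies on the imaginary axis in both charts,
with opposite directions. It meets the second boundary at
$2ie^{-\delta}/\lambda_1$ in the first chart and at $2i/\lambda_2$ in the
second. So $\kappa=4e^{-\delta}/(\lambda_1\lambda_2)$, which is \eqref{kappa}.

The functions $\cosh\pi\lambda$ and $\lambda^{-1}\sinh\pi\lambda$ are entire in
$\mu$, so by \eqref{hexagon} $m$ extends to a positive analytic function of
$(\mu_1,\mu_2,\mu_3)\in[0,\infty)^3$. Also $m^2>\mu_1\mu_2$ there: this is clear
if $\mu_1\mu_2=0$, and otherwise follows from $\delta>0$. Hence \emph{$\kappa$
is positive and real-analytic in a neighborhood of $[0,\infty)^3$}. When some
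$\lambda_i$ tend to zero, the three seams of a hexagon, drawn in a standard
chart by (i) and (iii), therefore converge to those of the hexagon with the
limiting lengths. So (iii) is valid for cusps as well.

Let $Y$ be $X_0$ with its nodes and marked points deleted. To simplify notation
we treat $Y$ as connected; in general the constructions on $Y$ are made on each
component. Choose a pants decomposition of $Y$, with curves numbered
$c=k+1,\dots,N$ and parameters $y=(\mu_c,\vartheta_c)_{c>k}$. From now on $\mu$
denotes $(\mu_1,\dots,\mu_k)$. For an end $e$ of $Y$ put $\mu_e=\mu_j$ if $e$ is
one of the two ends at the $j$th node, and $\mu_e=0$ if it is a marked point.

For real $p=(\mu,y)$ with $\mu\ge0$, let $Y_p$ be the hyperbolic surface glued
from pants with parameters $y$ and with boundary length $2\pi\sqrt{\mu_e}$ at
each end $e$. Thus $Y=Y_{p_0}$ for some $p_0=(0,y_0)$. At each end choose a
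seam, and so a collar coordinate $Z_e=e^{i\zeta_e}$. Choose also a lift of the
end to the universal cover, with stabilizer generated by
$\gamma_e\in\Gamma=\pi_1(Y)$, acting as $\zeta_e\mapsto\zeta_e+2\pi$.

\begin{lemma}\label{lem:hol}
For $p$ in a complex polydisc $P$ about $p_0$ there are homomorphisms
$h_p:\Gamma\to\PSL_2(\bbC)$ and elements $M_e(p)\in\PSL_2(\bbC)$, holomorphic in
$p$ and in $\PSL_2(\bbR)$ for real $p$, with
\begin{equation}\label{periph}
h_p(\gamma_e)=M_e(p)A_{\mu_e}(2\pi)M_e(p)^{-1}.
\end{equation}
For real $p$ with $\mu\ge0$, the surface $Y_p$ has a developing map with
holonomy $h_p$ which equals $M_e(p)D_{\mu_e}(\zeta_e)$ near the chosen lift of
each end.
\end{lemma}

\begin{proof}
Normalize the developing map of $Y_p$ by one standard chart. Continuation around
a generator of $\Gamma$, or along a path to an end, is a composition of moves
(i)--(iii), and the sequence of moves does not depend on $p$. Move (ii) occurs
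only for the curves $c>k$, for which $\mu_c$ is not zero at $p_0$. So each move
extends holomorphically to $P$, and is real for real $p$. The relations of
$\Gamma$ and \eqref{periph} hold on the set of real $p$ with $\mu>0$. This set
is open in the real points of $P$, so they hold throughout $P$.
\end{proof}

\section{The plumbed family}\label{sec:plumb}

Fix $r>0$ so small that the cusp neighborhoods $\{|Z_e|<3r\}$ in $Y$ are
embedded and disjoint. Let $K\subset Y$ be the compact surface left by removing
the sets $\{|Z_e|<r\}$. Let $\widetilde K$ be its universal cover and
$K_e=\{r\le|Z_e|\le2r\}\subset K$.

\begin{lemma}\label{lem:dev}
After shrinking $P$, there is a smooth family of local diffeomorphisms
$F_p:\widetilde K\to\bbP^1$, $p\in P$, with
$F_p\circ\gamma=h_p(\gamma)\circ F_p$ for $\gamma\in\Gamma$, such that $F_{p_0}$
is the developing map of $Y$ and
\begin{equation}\label{ends}
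F_p=M_e(p)D_{\mu_e}(\zeta_e)\quad\text{on the chosen lift of }K_e.
\end{equation}
For real $p$, $F_p$ takes values in $\bbH$.
\end{lemma}

\begin{proof}
An equivariant family of maps is a section of the smooth bundle
$(\widetilde K\times P\times\bbP^1)/\Gamma\to K\times P$. By \eqref{periph} the
conditions prescribe a section over the closed set
$(K\times\{p_0\})\cup\bigcup_e(K_e\times P)$. They are consistent by
Lemma~\ref{lem:hol}, and this section extends smoothly near each point of the
set. The bundle can be realized as the unit sphere bundle of a vector bundle of
rank three. So the local extensions can be added with a partition of unity and
then normalized, giving an extension to a neighborhood. Since $K$ is compact,
this neighborhood contains $K\times P$ for small $P$. The remaining properties
hold at $p_0$, and persist for nearby $p$ by compactness and equivariance.
\end{proof}

The maps $(q,p)\mapsto(F_p(q),p)$ are charts for a complex structure on
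$K^\circ\times P$, since their transition maps $(u,p)\mapsto(h_p(\gamma)u,p)$
are holomorphic. By \eqref{ends}, $(Z_e,p)$ is a holomorphic chart on
$K_e^\circ\times P$.

We now plumb, with \emph{independent} parameters $T$ in
$\Delta=\{T\in\bbC^k:|T_j|<r^2\}$. For each node, attach to
$K^\circ\times P\times\Delta$ the neck
\[
U_j=\{(Z,W,p,T):\ |Z|,|W|<2r,\ ZW=T_j\}.
\]
Its disjoint subsets $\{|Z|>r\}$ and $\{|W|>r\}$ are identified with the annuli
$K_e^\circ$ and $K_{e'}^\circ$ of the two ends at the node, by $Z=Z_e$ and
$W=Z_{e'}$. For each marked point attach the disc $\{|Z|<2r\}$ in the same way,
and mark its center. The result is a proper holomorphic family of marked nodal
curves
\[
\cX\longrightarrow P\times\Delta ,
\]
whose fiber over $(p_0,0)$ is $X_0$.

\begin{proposition}\label{prop:match}
Suppose that $p$ is real and that
\begin{equation}\label{match}
\mu_j=\lambda_j^2,\qquad\lambda_j=\pi\ilog|T_j|,\qquad j=1,\dots,k.
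\end{equation}
Then the hyperbolic metric of the fiber of $\cX$ over $(p,T)$ is the pull-back
of that of $\bbH$ by $F_p$ on $K$. It is \eqref{model} with $\lambda=\lambda_j$
on the $j$th neck, and with $\lambda=0$ on the discs. The fiber is isometric to
$Y_p$ with its pairs of boundary geodesics glued with twist angles $\arg T_j$.
\end{proposition}

\begin{proof}
If $T_j\ne0$ then $\log(1/|Z|)+\log(1/|W|)=\pi/\lambda_j$ on the neck. So
\eqref{model} is a metric on the whole neck and has the same form in $W$ as in
$Z$. If $T_j=0$ we use the cusp metric on each branch. By \eqref{ends} the
metrics on the pieces agree on the overlaps. They form a complete conformal
metric of curvature $-1$, which by uniqueness is $g_H$.

Cut the fiber along the geodesics $|Z|=|W|$ in the smooth necks. The result is a
complete hyperbolic surface of finite area, with geodesic boundary and holonomy
$h_p$. Such a surface is the convex core of $\bbH/h_p(\Gamma)$. It is therefore
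isometric to $Y_p$, compatibly with the developing maps. By \eqref{ends} and
Lemma~\ref{lem:hol} this isometry preserves the coordinates $Z_e$. So $ZW=T_j$
is the gluing \eqref{glue} with $\vartheta=\arg T_j$.
\end{proof}

\section{Smoothness of the fiber metrics}\label{sec:smooth}

Let $\Phi:\cX\to C$ be the map given by (U1), and let $\cX_\bbR$ be the part of
$\cX$ over real $p$.

\begin{lemma}\label{lem:diffeo}
Near the central fiber, $(\Phi,\mu):\cX_\bbR\to C\times\bbR^k$ is a
real-analytic diffeomorphism. It covers a real-analytic diffeomorphism
$(\mu,y,T)\mapsto(t,\tau,\mu)$ of the bases.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unit}, $dt_j$ is a non-zero multiple of $dT_j$ at $(p_0,0)$.
When $\mu=0$ and $T=0$, condition \eqref{match} holds, so the fiber is the nodal
curve with Fenchel--Nielsen parameters $y$. By (U2), $y\mapsto\tau$ is then a
change of coordinates on Teichm\"uller space, so $\pa\tau/\pa y$ is invertible.
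The Jacobian of the map of bases is block triangular with invertible diagonal
blocks, so this map is a local diffeomorphism.

The map of total spaces is bijective on fibers. Its differential is invertible
at smooth points of $X_0$, since $\Phi$ is a biholomorphism on the fibers. It is
also invertible at a node, where $dz$ and $dw$ are non-zero multiples of $dZ$
and $dW$, and the other coordinates behave as in the base.
\end{proof}

Every holomorphic function on an open subset of $\cX$ thus becomes a
real-analytic function of $\mu$ and the coordinates of $C$, holomorphic along
the fibers. In particular $y=y(t,\tau,\mu)$, and by Lemma~\ref{lem:unit}
\begin{equation}\label{units}
T_j=t_je^{\phi_j(t,\tau,\mu)},\qquad Z=ze^f,\qquad W=we^{f'},
\end{equation}
where $\phi_j$, $f$ and $f'$ are real-analytic. The last two are defined near
the node, and $f$ is also defined near each marked point.

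It remains to choose $\mu$, for given $(t,\tau)$, so that \eqref{match} holds.
By \eqref{units} that condition is
\begin{equation}\label{implicit}
\lambda_j=\frac{\pi s_j}
{1-s_j\Re\phi_j(t,\tau,\lambda_1^2,\dots,\lambda_k^2)},\qquad j=1,\dots,k.
\end{equation}
Regard $s$ as independent of $t$. The right side is real-analytic and vanishes,
together with its $\lambda$-derivatives, at $s=0$. The implicit function theorem
gives a real-analytic solution $\lambda(s,t,\tau)$ near the origin, with
$\lambda_j\ge0$ when $s_j\geq0$.

So $\lambda$ is regular on $\widehat B$. \emph{From now on we substitute
$\mu_j=\lambda_j^2$.} Then $y$, $\phi_j$, $f$ and $f'$ are regular, and
Proposition~\ref{prop:match} gives $g_H$ on every fiber of $C$. Since $\mu$ is
constant on each fiber, the substitution commutes with fiber derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
By \S\ref{sec:res} it is enough to show that the frames \eqref{frames} have
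regular, positive length.

Near an ordinary point of $X_0$ the metric is $|du|^2/(\Im u)^2$. Here $u$ is a
branch of $F_p$, or of $D_{\mu_e}(\zeta_e)$ in a neck or a disc, so it is a
holomorphic fiber coordinate on $\cX$. The length of $\pa_z$ is
$|\pa_zu|/\Im u$, which is regular and positive.

Near a marked point the metric is $s_Z^2|dZ/Z|^2$. The length of
$s_z^{-1}z\pa_z$ is $|1+z\pa_zf|\,s_Z/s_z$, which is regular and positive by
Lemma~\ref{lem:change}.

Near the $j$th node, use $\widetilde R$ and $\tilde\xi$ from
Lemma~\ref{lem:change}. By \eqref{match} and $ZW=T_j$ we have
$\lambda_j=\pi\widetilde R\tilde\xi(1-\tilde\xi)$. Since
$x^{-1}=s_Z=\widetilde R(1-\tilde\xi)$, it follows that
$\lambda_jx=\pi\tilde\xi$. By \eqref{model} the length of $R^{-1}V$ is
\[
|1+Vf|\cdot\frac{\widetilde R}R\cdot
\frac{\pi\tilde\xi(1-\tilde\xi)}{\sin\pi\tilde\xi}.
\]
The first factor is regular and positive because $Vf$ vanishes at $z=w=0$. The
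second is so by Lemma~\ref{lem:change}. The third is a positive analytic
function of $\tilde\xi$ on $(-1,2)$. At $\tilde\xi=0$ and $\tilde\xi=1$ the
formula gives the cusp metrics on the two branches of the singular fiber.
\end{proof}

The theorem passes to any stable Lefschetz map in the sense of \cite{MZ2}. By
Lemmas~\ref{lem:unit} and~\ref{lem:change}, its classifying map pulls regular
functions back to regular functions, and the frames \eqref{frames} back to
non-vanishing regular multiples of the corresponding frames.

\section{The Weil--Petersson metric}\label{sec:WP}

Wolpert's formula \cite{W85,W10} states that, for any pants decomposition of a
punctured surface, the K\"ahler form is half the sum of
$d(\text{length})\wedge d(\text{twist})$ over the curves. With our
normalization, lengths $2\pi\lambda_c$ and twists $\lambda_c\vartheta_c$, it
reads
\begin{equation}\label{Wolpert}
\omega_{\WP}=\frac1{2\pi}\sum_{c=1}^Nd\mu_c\wedge d\vartheta_c,\qquad
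g_{\WP}=\omega_{\WP}(\cdot,J\cdot).
\end{equation}
The overall sign depends on the direction in which twists are measured. For the
convention \eqref{glue} it is the one shown, as positivity in \eqref{moment}
below confirms.

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
By Proposition~\ref{prop:match} the Fenchel--Nielsen parameters of a smooth
fiber are the regular functions $y$ and $\mu_j=\lambda_j^2$, together with
\begin{equation}\label{twist}
\vartheta_j=\arg T_j=\theta_j+\Im\phi_j,\qquad j\le k.
\end{equation}
Use the real and imaginary parts of \eqref{coframe} as a coframe. In it $J$ has
constant coefficients. The differential of a regular function has regular
coefficients, since $ds_j=s_j^2\Re\nu_j$ and $dt_j=t_j\nu_j$. So
\eqref{Wolpert} gives $g_{\WP}=\sum g_{a\bar b}\nu_a\overline{\nu_b}$ with
regular coefficients. In particular they are $\theta_j$-invariant to infinite
order at $s_j=0$.

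Fix $j\le k$, and write $\equiv$ for equality up to coefficients which vanish to
infinite order at $s_j=0$. Then $\pa_{\theta_j}\mu_c\equiv0$ and
$\pa_{\theta_j}\vartheta_c\equiv\delta_{jc}$, so
$\omega_{\WP}(\pa_{\theta_j},\cdot)\equiv-d\mu_j/2\pi$. By \eqref{match},
\begin{equation}\label{dmu}
d\mu_j=\frac2\pi\lambda_j^3\,d\log|T_j|.
\end{equation}
With $d^cF=-dF\circ J$, so that $d^c\log|t_j|=d\theta_j$, we conclude that
\begin{equation}\label{moment}
g_{\WP}(\pa_{\theta_j},\cdot)\equiv\frac{\lambda_j^3}{\pi^2}\,\alpha_j,\qquad
\alpha_j:=d^c\log|T_j|=d\theta_j+d^c\Re\phi_j .
\end{equation}
Since $d^cs_i=s_i^2d\theta_i$, the form $\alpha_j$ is smooth on $\widehat B$ and
$\alpha_j(\pa_{\theta_j})=1+O(s_j^2)$. By \eqref{implicit},
$\lambda_j^3/\pi^2=\pi s_j^3+O(s_j^4)$.

The left side of \eqref{moment} is $\Re\big(i\sum_bg_{j\bar b}\overline{\nu_b}\big)$.
Hence $g_{j\bar b}=O(s_j^3)$ for every $b$, and
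$g_{j\bar\jmath}=\pi s_j^3+O(s_j^4)$. For distinct $i,j\le k$, the function
$g_{i\bar\jmath}=\overline{g_{j\bar\imath}}$ is divisible by both $s_i^3$ and
$s_j^3$, and so by their product. The model term in \eqref{WPform} is
$\pi\sum s_j^3|\nu_j|^2$, so this proves \eqref{WPform} and \eqref{orders}. The
forms $s_j^2\nu_j$ are smooth, so $g'_{\WP}$ is a smooth tensor on $\widehat B$.
Both sides of \eqref{moment} are then smooth one-forms, and \eqref{conn}
follows.

At $s=0$ the coefficients of $d\mu_1,\dots,d\mu_k$ vanish by \eqref{dmu}. Only
the terms with $c>k$ remain in \eqref{Wolpert}, and there $y=y(0,\tau,0)$ are
the Fenchel--Nielsen parameters of the nodal curve. By Wolpert's formula for its
components, these terms give the K\"ahler form of the intersection of the
divisors. This is the assertion about the corner.

Finally, over $t_j=0$ we have $\lambda_j=0$, so $Z$ and $W$ are the cusp
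coordinates on the two branches at the node. These are unique up to rotation,
and the natural Hermitian metric on the normal bundle of the divisor is by
definition the one in which their product has unit differential. That product is
$T_j=t_je^{\phi_j}$. So the norm is $|t_j|e^{\Re\phi_j}$, with $\phi_j$
evaluated on the divisor, and its connection form is the restriction of
$\alpha_j$ to $s_j=0$.
\end{proof}

\section{The short geodesics}\label{sec:short}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
By Proposition~\ref{prop:match} the $j$th short geodesic is the curve $|Z|=|W|$,
that is $\tilde\xi=\frac12$, and its length is $\ell_j=2\pi\lambda_j$. Equation
\eqref{implicit} gives
\[
\ell_j=2\pi^2s_j(1+s_je_j),\qquad e_j=\frac{\Re\phi_j}{1-s_j\Re\phi_j},
\]
and $e_j$ is regular. At the corner $d\ell_j=2\pi^2ds_j$, and the differentials
of $t$ and $\mu$ vanish. So $dy$ is an invertible linear function of $d\tau$, by
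the proof of Lemma~\ref{lem:diffeo}, and $d\vartheta_j=d\theta_j$ modulo $d\tau$
by \eqref{twist}. Each $\ell_j$ defines the hypersurface $s_j=0$, so
$(\ell_j,\vartheta_j,y)$ are smooth coordinates near the corner.
\end{proof}

A regular function $F(s,t,\tau)$ on $\widehat B$ differs from the real-analytic
function $F(s,0,\tau)$ by at most a constant times $|t|$. Thus the expansions at
the corner of the lengths, and of the coefficients of $g_{\WP}$, are convergent
power series in $s_1,\dots,s_k$, and their sums give these functions up to
exponentially small errors.

\end{document}
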